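\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{defn}{\bf Definition}[section]
\newenvironment{proof}[1][Proof]{\noindent{\em #1.}}{\quad\hfill$\Box$\vspace{2ex}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\bf Uniform Two-Sided $L^p$ Bounds for Oscillatory Integral Operators with Polynomial and Smooth Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $L^p\to L^q$ norm, $1<p\le q<\infty$, of the oscillatory integral operator with an arbitrary real polynomial phase on $\bR\times\bR$, up to constants depending only on $p$, $q$ and the degree. The norm is given by testing on rectangles where the phase does not oscillate. This yields the sharp endpoint $L^p$ decay estimates for all polynomials, uniformly in the coefficients and without logarithmic loss. The same formula holds locally for real-analytic phases and for smooth phases of finite type in each variable. For general $C^\infty$ phases we obtain the sharp $L^p$ decay away from the two unbounded edges of the Newton polygon.
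\end{abstract}

\section{Introduction}

The subject of this paper is the operator
\begin{equation}\label{Tlambda}
T_\lambda f(x)=\int_{\bR}e^{i\lambda S(x,y)}\varphi(x,y)f(y)\,dy,
\end{equation}
with a real parameter $\lambda$, an amplitude $\varphi\in C_0^\infty(\bR^2)$ and a smooth real phase $S$. We write $H=S''_{xy}$ throughout. The reduced Newton polygon $\cN(S)$ is the convex hull of the quadrants $[k,\infty)\times[l,\infty)$ with integers $k,l\ge1$ and $\partial_x^k\partial_y^lS(0,0)\ne0$.

The $L^2$ decay of $T_\lambda$ was found by H\"ormander \cite{Ho} when $H\neq0$, by Phong and Stein \cite{PS94,PS97} for homogeneous and for analytic phases, and by Rychkov \cite{Ry} and Greenblatt \cite{Gr} for smooth phases. On $L^p$, for $\varphi$ supported near the origin and $(k,l)\in\cN(S)$, the expected estimate is
\begin{equation}\label{decay}
\|T_\lambda\|_{L^p\to L^p}\le C|\lambda|^{-1/(k+l)},\qquad p=\frac{k+l}{k}.
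\end{equation}
The vertices of $\cN(S)$ are the difficult points. Greenleaf and Seeger \cite{GS} treated two-sided folds. Shi and Yan \cite{SY}, extending work of Yang \cite{Ya}, treated all homogeneous polynomials
\begin{equation}\label{hom}
S(x,y)=\sum_{k=0}^na_kx^{n-k}y^k .
\end{equation}
Let $k_{min}$ and $k_{max}$ be the least and greatest $k\in[1,n-1]$ with $a_k\ne0$. Their theorem says that the decay $|\lambda|^{-1/n}$ holds on $L^p$ exactly when $k_{min}\le n/p'\le k_{max}$. Xiao \cite{Xi} then proved (\ref{decay}) for every real-analytic phase; another proof is in \cite{SXY}. The constant there depends on a resolution of the singularities of $H$, and \cite{Xi} leaves open both its uniformity and the case of $C^\infty$ phases.

Uniform estimates were studied by Carbery, Christ and Wright \cite{CCW}; see also \cite{CW}. For polynomials with $|\partial_x^k\partial_y^lS|\ge1$, Phong, Stein and Sturm \cite{PSS} obtained (\ref{decay}) with a constant depending on $S$ only through its degree, but with an additional power of $\log(2+|\lambda|)$. They removed this factor for $p=2$, and Shi \cite{Sh} removed it for weighted homogeneous polynomials. For the operator without a cut-off, Kang and Kim \cite{KK} recently determined the $L^2$ behavior for all quasi-homogeneous polynomials.

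We shall compute the norm for every polynomial. A rectangle always means a product of two closed intervals of positive length. For a rectangle $R=U\times V$, put
$$T_Rf(x)=\chi_U(x)\int_Ve^{iS(x,y)}f(y)\,dy$$
for $f$ of compact support. The parameter $\lambda$ is now part of the phase, and $R=\bR^2$ is allowed. Call a bounded rectangle $I\times J$ {\em flat} if $|I||J|\sup_{I\times J}|H|\le1$, and set
$$A_{p,q}(S,R)=\sup\big\{|I|^{1/q}|J|^{1/p'}:\ I\times J\subset R\text{ is flat}\big\}.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a real polynomial of degree at most $n$, let $R$ be any rectangle, and let $1<p\le q<\infty$. Then
\begin{equation}\label{formula}
\tfrac12A_{p,q}(S,R)\le\|T_R\|_{L^p\to L^q}\le CA_{p,q}(S,R),
\end{equation}
where $C$ depends only on $n,p,q$. In particular, $T_R$ is bounded if and only if $A_{p,q}(S,R)<\infty$.
\end{theorem}

The restriction $p\le q$ is needed, as the Fourier transform with $q=p'<2$ shows. A first consequence is the sharp and uniform form of (\ref{decay}).

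\begin{theorem}\label{vdc}
Let $S$ be a real polynomial of degree at most $n$, and let $k,l\ge1$ be integers. If $|\partial_x^k\partial_y^lS|\ge\mu>0$ on a rectangle $R$, then
$$\|T_R\|_{L^p\to L^p}\le C_n\,\mu^{-1/(k+l)},\qquad p=\frac{k+l}{k}.$$
\end{theorem}

This removes the logarithm from the bilinear estimate of \cite{PSS} on rectangles. It applies with $R=\bR^2$ whenever $x^ky^l$ occurs in $S$ and divides no other monomial of $S$. Thus it contains the one-dimensional endpoint estimates of \cite{SY} and \cite{Sh}, and shows that they survive the addition of lower order terms of any size. For the phases (\ref{hom}) we compute the norm in terms of the coefficients in Theorem \ref{homthm}.

The proof of Theorem \ref{main} uses only the following property of polynomials. Here $2R$ denotes the concentric double of $R$.

\begin{defn}\label{class}
Let $d\ge2$ be an integer and $K\ge0$. A real phase $S\in C^\infty(2R)$ is of class $(d,K)$ on the bounded rectangle $R$ if, after affine changes of $x$ and of $y$ taking $2R$ to $[0,1]^2$,
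\begin{equation}\label{ode}
\partial_x^{d+1}H=\sum_{i=0}^du_i\,\partial_x^iH,\qquad
\partial_y^{d+1}H=\sum_{i=0}^dv_i\,\partial_y^iH
\end{equation}
for some functions $u_i,v_i$ of norm at most $K$ in $C^d([0,1]^2)$.
\end{defn}

\begin{theorem}\label{general}
If $S$ is of class $(d,K)$ on $R$ and $1<p\le q<\infty$, then {\rm(\ref{formula})} holds with $C$ depending only on $d,K,p,q$.
\end{theorem}

The class is preserved when $S$ is multiplied by $\lambda$. Every analytic phase belongs locally to such a class, so Theorem \ref{general} contains Xiao's theorem; see \S6. For smooth phases we have the following result.

\begin{theorem}\label{smooth}
Let $S$ be real and $C^\infty$ near the origin, with $\cN(S)\neq\emptyset$. Let $k_0$ and $l_0$ be the least abscissa and the least ordinate in $\cN(S)$, and let $(k,l)$ be any point of $\cN(S)$. Then {\rm(\ref{decay})} holds for all $\varphi$ supported sufficiently near the origin in each of the following cases:

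{\rm(i)} $k_0=l_0=1$;

{\rm(ii)} $k>k_0$ and $l>l_0$.

\noindent In case {\rm(i)} the estimate is stable: for some $m$, one constant $C$ serves for all smooth phases sufficiently close to $S$ in $C^m$ on a fixed neighborhood of the origin.
\end{theorem}

Condition (i) is the left and right finite type condition of Seeger \cite{Se}, and here all vertices are included. Case (ii) covers, for an arbitrary smooth phase, every vertex other than the first and the last. We do not settle the points of the two closed unbounded edges for general smooth phases with $(k_0,l_0)\ne(1,1)$.

The endpoint proofs in \cite{GS,SY,Xi,Sh} interpolate between damped $L^2$ bounds and Hardy space bounds. We use neither Hardy spaces nor a resolution of singularities. On each vertical line we make a Whitney decomposition adapted to $H$. The intervals on which $H$ is small give a positive operator, as in the $L^2$ argument of \cite{PSS}. The others are controlled by a square function with the damping factor $|H|^{1/2}$ of Phong and Stein \cite{PS94,PS98}. A pointwise inequality, in the spirit of Hedberg \cite{He}, then converts this single $L^2$ estimate into the strong $L^p$ estimate.

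Section 2 collects the one-variable facts. The positive operator is treated in \S3 and the square function in \S4. Theorems \ref{main} and \ref{general} are proved in \S5, and the applications in \S6. In \S\S2--5 the constants in $\lesssim$, $\approx$ and $O(1)$ depend only on $d$, $K$ and the Lebesgue exponents. In a partition into intervals, single points count as intervals. The uncentered Hardy--Littlewood maximal operator is denoted by $\cM$.

\section{Some Preliminary Lemmas}

We consider smooth functions $F:[0,1]\to\bR^\nu$, $\nu\le d+1$, such that
\begin{equation}\label{diffineq}
|F^{(d+1)}(t)|\lesssim\max_{0\le i\le d}|F^{(i)}(t)|,\qquad 0\le t\le1,
\end{equation}
where $|\cdot|$ is the maximum norm. They play the role of the polynomial-like functions of \cite{PS97}. For $0<r\le1$ write
$$[F](t,r)=\max_{0\le i\le d}r^i|F^{(i)}(t)|.$$

\begin{lemma}\label{polylike}
Let $F$ satisfy {\rm(\ref{diffineq})}.

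{\rm(i)} If $L\subset[0,1]$ is an interval of positive length and $t\in L$, then
$$[F](t,|L|)\approx\sup_L|F|\approx\frac1{|L|}\int_L|F|.$$

{\rm(ii)} There is a partition of $[0,1]$ into $O(1)$ intervals, on each of which $|F|\approx P$ for some real polynomial $P$ of degree at most $d$.
\end{lemma}

\begin{proof}
(i) Let $r=|L|$ and $B=[F](t,r)$. The vector $G=(r^iF^{(i)})_{i\le d}$ satisfies $|G'|\lesssim r^{-1}|G|$. By Gronwall's inequality, $[F](\cdot,r)\approx B$ on $\overline L$. Hence $|F|\lesssim B$ and $r^{d+1}|F^{(d+1)}|\lesssim B$ there.

Let $P$ be the Taylor polynomial of $F$ of degree $d$ at the left endpoint $a$ of $L$, and let $0<\eta<1$. On $[a,a+\eta r]$ we have $|F-P|\lesssim\eta^{d+1}B$. By the equivalence of norms on polynomials, the mean of $|P|$ over this interval is comparable to $[F](a,\eta r)\gtrsim\eta^dB$. Fixing a small $\eta$ gives $\int_L|F|\gtrsim rB$.

(ii) If $F\not\equiv0$, then by (i) we may normalize $F$ so that $[F](\cdot,1)\approx1$. The derivatives of order at most $d+1$ are then $O(1)$. So $[0,1]$ splits into $O(1)$ intervals, on each of which $|G^{(i)}|\approx1$ for some component $G$ of $F$ and some $i\le d$. For a small constant $\eta$, the same holds for $G+\eta F_j$, where $F_j$ is any component, and
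$$|F|\approx|G|+\sum_j|G+\eta F_j|.$$

It therefore suffices to show that if $G$ is scalar and $|G^{(i)}|\approx1$, then $|G|$ is comparable on $O(1)$ pieces to polynomials of degree at most $i$. This is clear for $i=0$. For $i\ge1$, take by induction a partition with $|G'|\approx P$ on each piece. Cut it further at the zeros of $G$ and $G'$, of which there are at most $2i$ by Rolle's theorem. On each new piece $|G|$ is monotone. If $a$ is the endpoint where it is least, then $|G(t)|\approx|G(a)|+|\int_a^tP|$, and the right side is a polynomial on that piece.
\end{proof}

In particular, $F$ either vanishes identically or has finitely many zeros.

Now let $F$ be scalar. If $F(t)\ne0$, let $\rho(t)$ be the largest $r\in(0,1]$ with $[F](t,r)=|F(t)|$. If $F(t)=0$, put $\rho(t)=0$.

\begin{lemma}\label{radius}
Let $F$ be a scalar function satisfying {\rm(\ref{diffineq})}.

{\rm(i)} There is a constant $C_0\ge1$ such that $\rho(s)\le C_0(\rho(t)+|s-t|)$ for all $s,t$, and $\frac12|F(s)|\le|F(t)|\le2|F(s)|$ when $|s-t|\le\rho(s)/C_0$.

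{\rm(ii)} There is a set $\Theta$ of $O(1)$ points such that $\operatorname{dist}(t,\Theta)\lesssim\rho(t)$ when $F(t)\ne0$.

{\rm(iii)} For every $\mu>0$, $\int_{\{\mu\le|F|\le8\mu\}}\rho(t)^{-1}dt\lesssim1$.
\end{lemma}

\begin{proof}
We use repeatedly that $[F](t,r)\lesssim|F(t)|\neq0$ implies $\rho(t)\gtrsim r$.

For (i) we may assume $r=\rho(s)>0$. Lemma \ref{polylike}(i) gives $[F](t,r)\lesssim|F(s)|$, and so $|F'(t)|\lesssim|F(s)|/r$, for $|t-s|\le r$. If $C_0$ is large and $|t-s|\le r/C_0$, it follows that $|F(t)-F(s)|\le|F(s)|/2$, and then that $\rho(t)\ge r/C_0$. This proves both assertions.

By Lemma \ref{polylike}(i), $\rho(t)\gtrsim|L|$ whenever $t\in L$ and $\sup_L|F|\lesssim|F(t)|\ne0$. For (ii), let $\Theta$ consist of the endpoints of the pieces in Lemma \ref{polylike}(ii) and the real parts of the complex zeros of the nonzero polynomials $P$. Then the interval $L$ centered at $t$ of length $\operatorname{dist}(t,\Theta)$ has the required property.

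For (iii), Lemma \ref{polylike}(ii) covers the domain of integration by $O(1)$ intervals $L$ on which $|F|\approx\mu$. On each of them $\rho\gtrsim|L|$.
\end{proof}

From now until the end of \S4, $S$ is of class $(d,K)$ on $R=U\times V$ with $U=V=[\frac14,\frac34]$. Let $\rho(x,\cdot)$ be the function $\rho$ associated with $H(x,\cdot)$. For $0\le j\le d$ and $0<r\le1$ put
$$M_j=\max_{0\le i\le j}|\partial_y^iH|,\qquad
D(x,y,r)=[H(x,\cdot)](y,r)=\max_{0\le j\le d}r^jM_j(x,y).$$

\begin{lemma}\label{lines}
{\rm(i)} Every horizontal or vertical section of $[0,1]^2$ can be partitioned into $O(1)$ intervals, on each of which $M_j\approx P_j$ for $0\le j\le d$. Here $P_j$ is a polynomial of degree at most $d$ which is positive throughout the interval or zero throughout it.

{\rm(ii)} There are constants $N$ and $C_1$ with the following property. For each $y$, there is a partition of $[0,1]$ into at most $N$ intervals such that
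$$\min\{\rho(x,y),\rho(x',y)\}\le C_1\rho(t,y)$$
whenever $x\le t\le x'$ lie in the same interval.
\end{lemma}

\begin{proof}
Apply $\partial_y^i$, $i\le j$, to both equations (\ref{ode}). By the Leibniz rule, $F=(H,\partial_yH,\dots,\partial_y^jH)$ satisfies (\ref{diffineq}) in each variable separately. Since $|F|=M_j$, part (i) follows from Lemma \ref{polylike}(ii) after taking a common refinement and cutting at the zeros of the nonzero polynomials.

On a horizontal piece where $P_0=0$ we have $\rho=0$. On the other pieces,
$$\rho^{\,d!}=\min_{1\le j\le d}(M_0/M_j)^{d!/j}\approx\min_{1\le j\le d}(P_0/P_j)^{d!/j}.$$
A minimum of $d$ rational functions of bounded degree is monotone on each of $O(1)$ subintervals. This gives (ii).
\end{proof}

\section{Certain Sublevel Set Operators}

Let $2\le p<\infty$ and $A=A_{p,p}(S,R)$, so that $0<A<\infty$. For $\mu>0$ define the open set
$$E(\mu)=\big\{(x,y)\in\operatorname{int}R:\ D(x,y,r)<\mu r^{p-2}\text{ for some }0<r\le1\big\}.$$

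\begin{theorem}\label{sublevel}
There is a constant $c_1>0$ such that the integral operator with kernel $\chi_{E(\mu)}$, where $\mu=c_1A^{-p}$, has norm $O(A)$ on $L^p$.
\end{theorem}

We need a general lemma. Related estimates for sets with simple sections appear in \cite{CCW} and \cite{PSS}.

\begin{lemma}\label{schur}
Let $E\subset\widetilde E$ be bounded open subsets of $\bR^2$, and let $1<p<\infty$. Suppose that

{\rm(a)} each horizontal or vertical section of $E$ meets at most $N_0$ components of the corresponding section of $\widetilde E$;

{\rm(b)} $|X|^{1/p}|Y|^{1/p'}\le B$ for all measurable $X,Y$ with $X\times Y\subset\widetilde E$.

\noindent Then the operator with kernel $\chi_E$ has norm at most $C_pN_0B$ on $L^p$.
\end{lemma}

\begin{proof}
For $(x,y)\in\widetilde E$, let $\alpha(x,y)$ and $\beta(x,y)$ be the lengths of the maximal horizontal and vertical segments in $\widetilde E$ through this point. These functions are lower semicontinuous.

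Fix $x$. If $\alpha(x,y)>2t$, then $\widetilde E$ contains $[x,x+t]\times\{y\}$ or $[x-t,x]\times\{y\}$. By (b), the set of such $y$ has measure at most $2B^{p'}t^{-p'/p}$. Thus
$$|\{y:\alpha(x,y)^{p'/(2p)}>s\}|\le C_pB^{p'}s^{-2}.$$
Integrating the distribution function, we get $\int_L\alpha^{p'/(2p)}dy\le C_pB^{p'/2}|L|^{1/2}$ for each component $L$ of the vertical section of $\widetilde E$. On $L$ we have $\beta=|L|$. Put $w=\alpha^{1/(2p)}\beta^{-1/(2p')}$. By (a), and by the same argument with the variables exchanged,
$$\int\chi_Ew^{p'}dy\le C_pN_0B^{p'/2},\qquad\int\chi_Ew^{-p}dx\le C_pN_0B^{p/2}.$$
H\"older's inequality now gives
$$\iint_E|f(y)g(x)|\le\Big(\iint_E|f|^pw^{-p}\Big)^{1/p}\Big(\iint_E|g|^{p'}w^{p'}\Big)^{1/p'}\le C_pN_0B\|f\|_p\|g\|_{p'},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sublevel}]
Choose $C_2$ so that $C_2^{-1}P_j\le M_j\le C_2P_j$ in Lemma \ref{lines}(i). We apply Lemma \ref{schur} to $E=E(\mu)$ and $\widetilde E=E(C_2^2\mu)$.

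{\bf Condition (a).} On one piece of a section of $\operatorname{int}R$, consider the set $Z$ of those $t$ for which the system
$$r^{j+2-p}P_j(t)<C_2\mu,\qquad 0\le j\le d,$$
has a solution $r\in(0,1]$. On this piece, $Z$ contains the section of $E$ and is contained in that of $\widetilde E$. Discard the $j$ with $P_j=0$. After taking logarithms, the system is linear in $\log r$. Eliminating $\log r$ leaves $O(1)$ inequalities of the form $b+\sum_jb_j\log P_j(t)<0$. Each left side has a rational derivative of bounded degree, and so has $O(1)$ intervals of monotonicity. Hence $Z$ is a union of $O(1)$ intervals, and (a) holds with $N_0=O(1)$.

{\bf Condition (b).} We first show that, for a small constant $c>0$,
\begin{equation}\label{row}
\big|\{x\in U:D(x,y,r)\le cA^{-p}r^{p-2}\}\big|\lesssim A^pr^{1-p},\qquad y\in V,\quad 0<r\le1.
\end{equation}
By Lemma \ref{lines}(i), this set is covered by $O(1)$ intervals $I\subset U$ on which $D(\cdot,y,r)\lesssim cA^{-p}r^{p-2}$. Take a closed interval $J\subset V$ of length $r/2$ containing $y$. By Lemma \ref{polylike}(i), $|H|\lesssim cA^{-p}r^{p-2}$ on $I\times J$. Suppose $|I||J|^{p-1}>2A^p$, and choose a closed $I'\subset I$ with $|I'||J|^{p-1}=2A^p$. Then $|I'||J|\sup_{I'\times J}|H|\lesssim c$. For small $c$ the rectangle $I'\times J$ is therefore flat, contrary to the definition of $A$. This proves (\ref{row}).

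Now let $X\times Y\subset\widetilde E$ with $X\neq\emptyset$ and $\sigma=|Y|>0$. Let $\Omega$ be the set of $(x,y)\in X\times Y$ such that $D(x,y,r)\le cA^{-p}r^{p-2}$ for some $r\in\{\sigma,2\sigma,4\sigma,\dots\}$ with $r\le1$. Summing (\ref{row}) over these $r$ and integrating over $Y$ gives $|\Omega|\lesssim A^p\sigma^{2-p}$.

We claim that, if $c_1$ is small, the section of $\Omega$ over each $x\in X$ has measure at least $\sigma/2$. For $y\in Y$ choose $r_y\le1$ with $D(x,y,r_y)<C_2^2\mu r_y^{p-2}$. If $r_y\ge\sigma$, then the value $r=2^i\sigma$ in $(r_y/2,r_y]$ shows that $(x,y)\in\Omega$. The remaining $y$ satisfy $|H(x,y)|<C_2^2\mu\sigma^{p-2}$, because $p\ge2$. By Lemma \ref{lines}(i) they are covered by $O(1)$ intervals on which $|H(x,\cdot)|\lesssim\mu\sigma^{p-2}$. Apart from a set of measure at most $\sigma/2$, they lie in such intervals of length $\gtrsim\sigma$. There Lemma \ref{polylike}(i) gives $D(x,y,\sigma)\lesssim\mu\sigma^{p-2}$, so again $(x,y)\in\Omega$. The claim follows.

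Thus $|X|\sigma/2\le|\Omega|\lesssim A^p\sigma^{2-p}$. This says $|X||Y|^{p-1}\lesssim A^p$, which is (b) with $B=O(A)$.
\end{proof}

\section{Damped Square Functions}

With $C_0$, $C_1$ and $N$ as in \S2, fix $\varepsilon\in(0,\frac18]$ so small that
\begin{equation}\label{eps}
(C_0\varepsilon)^{-1}-2N>C_0C_1(2N+2).
\end{equation}
Dyadic intervals are half-open. We write $c_J$ for the center of $J$ and $2J$ for its closed concentric double. For $x\in U$, let $\cJ(x)$ be the family of maximal dyadic intervals $J\subset V$ with $|J|\le\varepsilon\rho(x,c_J)$, and put
$$h_J(x)=|H(x,c_J)|.$$
These intervals are disjoint and cover $\{y\in[\frac14,\frac34):H(x,y)\ne0\}$.

The parent of $J\in\cJ(x)$ lies in $V$ and violates the defining inequality. By Lemma \ref{radius}(i), it follows that $\rho(x,c_J)\le3C_0|J|/\varepsilon$. The same lemma then gives
\begin{equation}\label{whitney}
|J|\le\rho(x,y)\lesssim|J|,\qquad\tfrac12h_J(x)\le|H(x,y)|\le2h_J(x),\qquad y\in2J.
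\end{equation}
Two properties follow from (\ref{whitney}) and parts (iii) and (ii) of Lemma \ref{radius}, respectively.
\begin{itemize}
\item[(W1)] For each integer $j$, only $O(1)$ intervals $J\in\cJ(x)$ satisfy $2^j\le h_J(x)<2^{j+1}$. We denote their family by $\cJ_j(x)$.
\item[(W2)] $\cJ(x)$ splits into $O(1)$ subfamilies, called {\em strings}. In each string the lengths are distinct, and there is a point $\theta$ such that $2J\subset[\theta-C|J|,\theta+C|J|]$ for every member $J$.
\end{itemize}

Take $\phi\in C_0^\infty(-1,1)$ with $\phi\ge0$ and $\phi=1$ on $[-\frac12,\frac12]$. Take a smooth $\omega\ge0$ on $\bR$ with $\omega(t)=1/t$ for $t\ge1$. Put $\phi_J(y)=\phi((y-c_J)/|J|)$ and
$$\psi_J(x,y)=\phi_J(y)\,\omega\Big(\sum_{J'\in\cJ(x)}\phi_{J'}(y)\Big)\quad\text{if }J\in\cJ(x),$$
with $\psi_J(x,y)=0$ otherwise. These are Borel functions, and $\sum_J\psi_J(x,\cdot)=1$ on the union of $\cJ(x)$. By (\ref{whitney}), members of $\cJ(x)$ whose doubles meet have comparable lengths. Hence $|\partial_y^i\psi_J|\lesssim|J|^{-i}$ for $0\le i\le2$. Define
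$$W_Jf(x)=\int e^{iS(x,y)}\psi_J(x,y)f(y)\,dy.$$

\begin{theorem}\label{square}
For every $f\in L^2$,
$$\sum_J\int_Uh_J(x)|W_Jf(x)|^2dx\lesssim\|f\|_2^2.$$
\end{theorem}

The obstacle to orthogonality is that $H$ may degenerate between two vertical lines. The next lemma removes it. Its proof uses the classical device of Gallai and Roy of coloring a directed graph by the lengths of its paths.

\begin{lemma}\label{color}
The pairs $(x,J)$ with $x\in U$ and $J\in\cJ(x)$ can be divided into $O(1)$ classes, measurably in $x$, with the following property. Suppose that $(x,J)$ and $(x',J')$ are in one class, $x\ne x'$, $|J|\le|J'|$ and $2J\cap2J'\ne\emptyset$. Then $\rho(t,y)>|J|$ for all $y\in2J$ and all $t$ between $x$ and $x'$.
\end{lemma}

\begin{proof}
Draw an arrow $(x,J)\to(x',J')$ if $x<x'$, $|J|\le|J'|$, $2J\cap2J'\ne\emptyset$, and $\rho\le|J|$ at some point of $[x,x']\times2J$.

Suppose there is a path $(x_1,J_1)\to\dots\to(x_{N+1},J_{N+1})$. Let $y=c_{J_1}$. Since the lengths do not decrease, $|y-c_{J_i}|\le2N|J_i|$ for every $i$. Lemma \ref{radius}(i) gives
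$$\rho(x_i,y)\ge\big((C_0\varepsilon)^{-1}-2N\big)|J_i|,\qquad 1\le i\le N+1.$$
For $i\le N$, the same lemma and the $i$th arrow give a point $t_i\in[x_i,x_{i+1}]$ with
$$\rho(t_i,y)\le C_0(2N+2)|J_i|.$$
By (\ref{eps}), $x_i$ and $x_{i+1}$ lie in different intervals of the partition in Lemma \ref{lines}(ii). Since the $x_i$ increase, this requires $N+1$ intervals, a contradiction.

Thus the greatest number $n_+(x,J)$ of arrows in a path starting at $(x,J)$ is less than $N$. It decreases strictly along each arrow. For fixed $J$ it is nonincreasing on the Borel set $\{x:J\in\cJ(x)\}$, and hence measurable. Define $n_-$ in the same way with $x>x'$. The level sets of $(n_+,n_-)$ are the required classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
It suffices to treat one class. Let $(x,J)$ and $(x',J')$ belong to it, with $|J|\le|J'|$. Put $h=\max\{h_J(x),h_{J'}(x')\}$ and $\Phi(y)=S(x,y)-S(x',y)$. We claim that
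\begin{equation}\label{gram}
\Big|\int e^{i\Phi(y)}\psi_J(x,y)\psi_{J'}(x',y)\,dy\Big|\lesssim\frac{|J|}{(1+h|J||x-x'|)^2}.
\end{equation}
We may assume $x\ne x'$ and $2J\cap2J'\ne\emptyset$. By Lemma \ref{color}, on the rectangle between $\{x\}\times2J$ and $\{x'\}\times2J$ the function $H$ does not vanish, and $|\partial_y^iH|\le|J|^{-i}|H|$ for $i=1,2$. Since $\Phi'(y)=\int_{x'}^xH(t,y)\,dt$, we obtain
$$|\Phi''|\le|J|^{-1}|\Phi'|,\qquad|\Phi'''|\le|J|^{-2}|\Phi'|\qquad\text{on }2J.$$
Moreover, Lemma \ref{polylike}(i) for $H(\cdot,y)$ and (\ref{whitney}) give $|\Phi'|\gtrsim h|x-x'|$ on $2J\cap2J'$. Two integrations by parts, together with the trivial bound $O(|J|)$, prove (\ref{gram}).

Let $g_J\in L^2(U)$ be finitely many functions, with $g_J(x)=0$ unless $(x,J)$ is in the class. By duality, it is enough to show $\|g\|_2^2\lesssim\sum_J\|g_J\|_2^2$ for
$$g(y)=\sum_J\int h_J(x)^{1/2}g_J(x)e^{iS(x,y)}\psi_J(x,y)\,dx.$$
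Put $G_j(x)=\sum_{J\in\cJ_j(x)}|g_J(x)|$. By (W1), $\sum_j\|G_j\|_2^2\lesssim\sum_J\|g_J\|_2^2$. Expand $\|g\|_2^2$, use symmetry to restrict to $|J|\le|J'|$, and apply (\ref{gram}). This yields
\begin{align*}
\|g\|_2^2&\lesssim\sum_{j,j'}2^{(j+j')/2}\int\sum_{J\in\cJ_j(x)}|g_J(x)|\int\frac{|J|\,G_{j'}(x')\,dx'}{(1+2^{\max(j,j')}|J||x-x'|)^2}\,dx\\
&\lesssim\sum_{j,j'}2^{-|j-j'|/2}\int G_j\,\cM G_{j'}\,dx\ \lesssim\ \sum_j\|G_j\|_2^2,
\end{align*}
where the last step uses the $L^2$ boundedness of $\cM$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

A polynomial of degree at most $n$ is of class $(\max(n,2),0)$ on every bounded rectangle. For unbounded $R$, both the norm of $T_R$ and $A_{p,q}(S,R)$ are the suprema of the same quantities over bounded subrectangles. So it suffices to prove Theorem \ref{general}.

\vspace{1ex}
\begin{proof}
For the lower bound, let $I\times J\subset R$ be flat and fix a point $(x_0,y_0)$ in it. On this rectangle,
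$$|S(x,y)-S(x_0,y)-S(x,y_0)+S(x_0,y_0)|\le1.$$
For $f=e^{-iS(x_0,\cdot)}\chi_J$ we therefore have $|T_Rf|\ge|J|\cos1\ge|J|/2$ on $I$. This gives the first inequality in (\ref{formula}).

For the upper bound, put $\vartheta=1/q+1/p'\in(0,1]$ and $p_0=\vartheta q\in(1,\infty)$. Then $1/q=\vartheta/p_0$ and $1/p'=\vartheta/p_0'$, so $A_{p,q}=A_{p_0,p_0}^\vartheta$. Since $\|T_R\|_{L^1\to L^\infty}\le1$, the Riesz--Thorin theorem reduces matters to $p=q$. Definition \ref{class} is symmetric in $x$ and $y$, so by duality we may assume $p\ge2$. Affine changes of $x$ and $y$ preserve flatness and multiply all terms of (\ref{formula}) by the same factor. We may thus take $R=[\frac14,\frac34]^2$.

Let $A=A_{p,p}(S,R)$ and $\kappa=\frac12c_1A^{-p}$, and let $f\in L^p$ be supported in $V$. Call $J\in\cJ(x)$ {\em good} for $x$ if
\begin{equation}\label{good}
h_J(x)\ge\kappa|J|^{p-2}.
\end{equation}
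If $J$ is not good and $y\in2J$, then (\ref{whitney}) gives $D(x,y,|J|)=|H(x,y)|<2\kappa|J|^{p-2}$. If $H(x,\cdot)\equiv0$, then $D(x,\cdot,\cdot)\equiv0$. For all other $x$, $\sum_J\psi_J(x,\cdot)=1$ almost everywhere on $V$. Hence, for $x\in\operatorname{int}U$,
$$|T_Rf(x)|\le\int\chi_{E(2\kappa)}(x,y)|f(y)|\,dy+\mathcal Gf(x),\qquad \mathcal Gf(x)=\sum_{J\text{ good}}|W_Jf(x)|.$$
Theorem \ref{sublevel} bounds the first term. It remains to prove
\begin{equation}\label{goal}
\|\mathcal Gf\|_p^p\lesssim\kappa^{-1}\|f\|_p^p.
\end{equation}

{\bf Case I: $p=2$.} By (W1) and (\ref{good}), $\sum_{J\text{ good}}h_J(x)^{-1}\lesssim\kappa^{-1}$. So (\ref{goal}) follows from the Cauchy--Schwarz inequality and Theorem \ref{square}.

{\bf Case II: $p>2$.} Let $f^*=(\cM|f|^2)^{1/2}$, so that $\|f^*\|_p\lesssim\|f\|_p$. Write
$$f=\sum_{m\in\mathbb Z}f_m,\qquad f_m=f\chi_{\{2^m<f^*\le2^{m+1}\}},$$
and define $B(x)\ge0$ by
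$$B(x)^p=\sum_{J\text{ good}}\sum_m(2^m|J|)^{p-2}|W_Jf_m(x)|^2.$$
By (\ref{good}) and Theorem \ref{square} applied to each $f_m$,
$$\int_UB^p\lesssim\kappa^{-1}\sum_m2^{m(p-2)}\|f_m\|_2^2\le\kappa^{-1}\int|f|^2(f^*)^{p-2}\lesssim\kappa^{-1}\|f\|_p^p.$$
Thus (\ref{goal}) will follow from the pointwise inequality
\begin{equation}\label{pointwise}
\sum_{J\text{ good}}\sum_m|W_Jf_m(x)|\lesssim B(x).
\end{equation}

Fix $x$. We may assume $0<B=B(x)<\infty$, and by (W2) we may restrict $J$ to one string. For $s\in\mathbb Z$, let $\Lambda_s$ be the set of pairs $(J,m)$ such that $J$ is a good member of the string, $2^m|J|=2^s$, and $W_Jf_m(x)\ne0$. Different pairs in $\Lambda_s$ have different dyadic lengths $|J|$.

If $\Lambda_s\ne\emptyset$, let $(J_s,m_s)$ be its pair with the longest interval. Since $W_{J_s}f_{m_s}(x)\neq0$, the interval $2J_s$ contains a point where $f^*\le2^{m_s+1}$. Therefore $L=[\theta-C|J_s|,\theta+C|J_s|]$ satisfies $\int_L|f|^2\lesssim2^{2m_s}|J_s|$. Also $2J\subset L$ for every $(J,m)\in\Lambda_s$. For these pairs the Cauchy--Schwarz inequality gives
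\begin{equation}\label{size}
|W_Jf_m(x)|\lesssim|J|^{1/2}\,2^{m_s}|J_s|^{1/2}=2^s\big(|J|/|J_s|\big)^{1/2}.
\end{equation}
On the other hand, the definition of $B$ gives
\begin{equation}\label{osc}
|W_Jf_m(x)|\le B\,(2^s/B)^{-(p-2)/2}.
\end{equation}

By (\ref{size}), the sets $\Lambda_s$ with $2^s\le B$ contribute $O(B)$ in total to (\ref{pointwise}). When $2^s>B$, take the geometric mean of (\ref{size}) and (\ref{osc}) with weights $\eta=(p-2)/(2p)$ and $1-\eta$. We get
$$|W_Jf_m(x)|\lesssim B\,(2^s/B)^{-(p-2)/4}\big(|J|/|J_s|\big)^{\eta/2}.$$
Summing over $\Lambda_s$ and then over these $s$ gives $O(B)$ again. This proves (\ref{pointwise}), and with it the theorem.
\end{proof}

\section{Applications}

We shall use two elementary facts. The first concerns integers $k,l\ge1$:
\begin{equation}\label{flatbound}
\text{if }|\partial_x^k\partial_y^lS|\ge\mu\text{ on a flat rectangle }I\times J,\text{ then }\mu|I|^k|J|^l\le C_{k,l}.
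\end{equation}
To see this, take the mixed difference of $H$ of order $k-1$ and step $|I|/k$ in $x$, and of order $l-1$ and step $|J|/l$ in $y$. By flatness its modulus is at most $2^{k+l-2}/(|I||J|)$. By the mean value theorem it is at least $\mu(|I|/k)^{k-1}(|J|/l)^{l-1}$.

The second fact concerns amplitudes. Let $R$ be bounded, and let $a(x,y)$ have $C^3$ norm at most $B$ after $2R$ is rescaled to the unit square. Then inserting $a$ into the kernel of $T_R$ increases the norm by a factor of at most $CB$. Indeed, multiply $a$ by a cut-off equal to $1$ on $R$ and expand it in an absolutely convergent Fourier series on $2R$. Each exponential is a product of unimodular functions of $x$ and of $y$.

\vspace{1ex}
\begin{proof}[Proof of Theorem \ref{vdc}]
By (\ref{flatbound}), $A_{p,p}(S,R)^{k+l}\le C_{k,l}/\mu$. Now apply Theorem \ref{main}. The constant depends only on $n$ because $k+l\le n$.
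\end{proof}

Next we give the quantitative form of the theorem of Shi and Yan.

\begin{theorem}\label{homthm}
Let $S$ be given by {\rm(\ref{hom})} with $H\not\equiv0$, and let $1<p<\infty$. Let $\ell$ be the least concave function on $[k_{min},k_{max}]$ with $\ell(k)\ge\log|a_k|$ at the integers $k$ of this interval. If $k_{min}\le n/p'\le k_{max}$, then
$$\|T_{\bR^2}\|_{L^p\to L^p}\approx\exp\Big(-\frac1n\,\ell\big(n/p'\big)\Big),$$
with constants depending only on $n$ and $p$. For the other $p$ the operator is unbounded.
\end{theorem}

\begin{proof}
By (\ref{flatbound}), the sides $s,t$ of a flat rectangle satisfy $|a_k|s^{n-k}t^k\le C_n$ for $1\le k\le n-1$. Conversely, if these numbers are at most a small $c_n$, then $[0,s]\times[0,t]$ is flat. By homogeneity,
$$A_{p,p}(S,\bR^2)\approx\sup\big\{s^{1/p}t^{1/p'}:\ |a_k|s^{n-k}t^k\le1\text{ for }1\le k\le n-1\big\}.$$
As $s$ and $t$ vary, $L(u)=-(n-u)\log s-u\log t$ runs through all affine functions. The constraints read $L(k)\ge\log|a_k|$, and $s^{1/p}t^{1/p'}=e^{-L(n/p')/n}$. The infimum of $L(u)$ under the constraints is $\ell(u)$ on $[k_{min},k_{max}]$ and $-\infty$ elsewhere. Theorem \ref{main} completes the proof.
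\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Constants may now depend on $S$, $\varphi$, $k$ and $l$. We may assume that $\lambda$ is large and positive. Let $R$ be a square centered at the origin, of side less than $1$, so small that $\partial_x^{k'}\partial_y^{l'}S\ne0$ on $2R$ for every vertex $(k',l')$ of $\cN(S)$. We shall shrink $R$ further, and we assume $\supp\varphi\subset R$.

If $I\times J\subset R$ is flat for $\lambda S$, then (\ref{flatbound}) gives $\lambda|I|^{k'}|J|^{l'}\lesssim1$ at every vertex. Since $|I|,|J|\le1$, this extends to every point of $\cN(S)$. Hence
\begin{equation}\label{newton}
A_{p,p}(\lambda S,R)\lesssim\lambda^{-1/(k+l)}.
\end{equation}

{\bf Case (i).} There are $i$ and $j$ such that $\partial_x^iH$ and $\partial_y^jH$ do not vanish on $2R$. Let $d=\max(i,j,2)$. After rescaling, (\ref{ode}) holds with
$$u_i=\partial_x^{d+1}H/\partial_x^iH,\qquad v_j=\partial_y^{d+1}H/\partial_y^jH,$$
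and all other coefficients zero. So $\lambda S$ is of class $(d,K)$ on $R$, with $K$ independent of $\lambda$. Theorem \ref{general}, (\ref{newton}) and the fact about amplitudes give (\ref{decay}). We have used only upper bounds for finitely many derivatives of $S$ and lower bounds for those corresponding to the vertices. These bounds persist under small perturbations in $C^m(2R)$ for large $m$, which proves the stability.

{\bf Case (ii).} By (i) we may assume $k_0+l_0\ge3$. Write the formal Taylor series of $H$ as $\widehat H=x^{k_0-1}y^{l_0-1}G$, where neither $x$ nor $y$ divides $G$. Let $\nu$ be the order of $G$. Then $k+l\ge k_0+l_0+\nu>\nu+2$, so there is $\tau>1$ with
\begin{equation}\label{tau}
k/\tau\ge k_0,\qquad l/\tau\ge l_0,\qquad(k+l)/\tau\ge\nu+2.
\end{equation}

We first show that, for some integer $b\ge2$ and after shrinking $R$,
\begin{equation}\label{loj}
|\partial_x^{k_0-1}H|+|\partial_y^{l_0-1}H|+\sum_{j=0}^\nu|\partial_x^jH\,\partial_y^jH|\gtrsim|(x,y)|^b\qquad\text{on }R.
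\end{equation}
Consider the Taylor series of the functions on the left in the unique factorization domain $\bR[[x,y]]$. The first is not divisible by $x$, and the second is not divisible by $y$. Let $\pi$ be an irreducible series not associated to $x$ or $y$. Write $\widehat H=\pi^jG_1$ with $\pi\nmid G_1$, so that $0\le j\le\nu$. Then
$$\partial_x^j\widehat H\equiv j!\,(\partial_x\pi)^jG_1\pmod\pi .$$
The series $\pi(x,0)$ is nonzero and has larger order than its derivative, so $\pi\nmid\partial_x\pi$. The same holds in $y$. Therefore $\pi\nmid\partial_x^j\widehat H\,\partial_y^j\widehat H$.

Our series thus have no common factor, and the ideal they generate lies in no prime ideal of height one. Since $\bR[[x,y]]$ is a Noetherian local ring of dimension two, this ideal contains a power of the maximal ideal. So it contains $(x^2+y^2)^{b/2}$ for some even $b\ge2$. Truncating the coefficients in the resulting identity, we express $|(x,y)|^b$ as a polynomial combination of our functions plus $O(|(x,y)|^{b+1})$. This proves (\ref{loj}).

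Now let $\delta=\lambda^{-\gamma}$, where $\gamma>0$ is a small constant chosen below. Let $Q$ be a square of side at most $2\delta$ which meets $R$, and let $T_\lambda^Q$ have the kernel $e^{i\lambda S}\varphi\chi_Q$. We claim that
\begin{equation}\label{local}
\|T_\lambda^Q\|_{L^p\to L^p}\le C_\gamma A_{p,p}(\lambda S,Q).
\end{equation}
Let $P$ be the Taylor polynomial of $S$ at the center of $Q$, of a fixed degree $n\ge\max(3,1/\gamma)$. After $2Q$ is rescaled to the unit square, $\lambda(S-P)$ is bounded in $C^3$. So $e^{i\lambda(S-P)}\varphi$ may be treated as an amplitude. Also, every rectangle in $Q$ that is flat for $\lambda P$ contains one with comparable sides that is flat for $\lambda S$. Thus (\ref{local}) follows from Theorem \ref{main} applied to $\lambda P$.

For $Q_0=[-\delta,\delta]^2$, (\ref{local}) and (\ref{newton}) give the desired bound. Cover $R\setminus Q_0$ by $O(\delta^{-2b})$ squares $Q$ meeting it, which overlap neither $Q_0$ nor each other. We take their side comparable to $c\delta^b$, with a small constant $c$. The terms on the left of (\ref{loj}) are Lipschitz, so on each $Q$ one of them is $\gtrsim\delta^b$ throughout. If that term is a product, both factors are $\gtrsim\delta^b$, since both are bounded. By (\ref{flatbound}), the rectangles $I\times J\subset Q$ that are flat for $\lambda S$ satisfy
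$$|I|^{k'}|J|^{l'}\lesssim(\lambda\delta^b)^{-1}.$$
According to the term, this holds for $(k',l')=(k_0,1)$, for $(k',l')=(1,l_0)$, or for all $(k',l')$ on the segment from $(j+1,1)$ to $(1,j+1)$, where $j\le\nu$. By (\ref{tau}), in each case one of these points has $k'\le k/\tau$ and $l'\le l/\tau$. Hence $A_{p,p}(\lambda S,Q)\lesssim(\lambda\delta^b)^{-\tau/(k+l)}$. Summing over the squares gives
$$\|T_\lambda\|_{L^p\to L^p}\le C_\gamma\Big(\lambda^{-1/(k+l)}+\lambda^{2b\gamma-\tau(1-b\gamma)/(k+l)}\Big).$$
Since $\tau>1$, a sufficiently small $\gamma$ gives (\ref{decay}).
\end{proof}

\noindent{\bf Remark.} The exponent in Theorem \ref{smooth} is sharp when $\varphi(0,0)\ne0$ and $(k,l)$ is a vertex or lies on a bounded edge. Take a supporting line $\alpha k'+\beta l'=1$ through $(k,l)$ with $\alpha,\beta>0$. By Taylor's formula, $[0,c\lambda^{-\alpha}]\times[0,c\lambda^{-\beta}]$ is flat for $\lambda S$ if $c$ is small. The test function of \S5 then gives the lower bound $c'\lambda^{-1/(k+l)}$ for large $\lambda$.

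\vspace{1ex}
\noindent{\bf Remark.} Suppose that $S$ is real-analytic. The ring of convergent power series is Noetherian, so the ideals $(H,\partial_xH,\dots,\partial_x^dH)$ stabilize as $d$ grows, and likewise in $y$. Thus (\ref{ode}) holds on a small square for some $d$. Theorem \ref{general} then determines the $L^p\to L^q$ norm for every $\lambda$, and with (\ref{newton}) it recovers Xiao's estimate (\ref{decay}) at all points of $\cN(S)$. The same argument applies to power series in $x$, $y$ and finitely many parameters. Consequently the constant in (\ref{decay}) stays bounded under small analytic deformations of $S$ with finitely many parameters.

\end{document}
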